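\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Finite generation of extended weight monoids]{On finite generation of extended weight monoids of homogeneous spaces}
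\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14M17, 14M27, 13A50, 14E30}

\keywords{Homogeneous space, complexity, extended weight monoid, Grosshans subgroup, Hilbert's fourteenth problem}

\begin{abstract}
Let $G$ be a simply connected semisimple complex group. Let $H \subset G$ be any subgroup, regularly embedded in a parabolic subgroup~$P$, and let $K \subset L$ be Levi subgroups of $H$ and~$P$. We prove that the extended weight monoid of $G/H$ and the algebra of sections of all line bundles on $G/H$ are finitely generated whenever the complexity of $G/H$ exceeds that of $L/K$ by at most one. The complexity of $G/H$ itself may be arbitrary, and the bound is sharp. We then pass to vector bundles. If a general stabilizer for the action of $K$ on the flag variety of $L$ contains a torus with an open orbit in $\mathfrak p_u/\mathfrak h_u$, we show that $\CC[G/H_u]$ is finitely generated and has rational singularities. This gives finite generation of the full branching monoid for a class of non-reductive spherical subgroups.
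\end{abstract}

\maketitle

\section{Introduction}

The ground field in this paper is~$\CC$.

Let $G$ be a simply connected semisimple group with a Borel subgroup~$B$, and let $H \subset G$ be a closed subgroup. The \textit{complexity} $c(G/H)$ is the codimension of a general $B$-orbit in~$G/H$. Subgroups with $c(G/H) = 0$ are called \textit{spherical}. The \textit{extended weight monoid} $\widehat\Lambda^+(G/H)$ consists of the pairs $(\lambda,\chi)$ such that the dual of the simple $G$-module with highest weight $\lambda$ contains a nonzero $H$-semiinvariant vector of weight~$\chi$. It records which simple modules occur among the sections of each line bundle on~$G/H$.

For spherical~$H$, these spaces of sections are multiplicity free~\cite{VK78} and the monoid is free. Avdeev~\cite{Avd} described its generators in terms of the simple spherical roots and a \textit{regular embedding} of~$H$, that is, an inclusion in a parabolic subgroup $P$ such that the unipotent radicals satisfy $H_u \subset P_u$. (See~\cite{AvdG} for the earlier solvable case and~\cite{Avd26} for recent work on the spherical roots.) A regular embedding splits $G/H$ into three pieces: the flag variety $G/P$, the affine homogeneous space $L/K$ formed by Levi subgroups $K \subset H$ and $L \subset P$, and the $K$-module $M = \mathfrak p_u/\mathfrak h_u$.

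It is natural to ask for such a description for non-spherical subgroups, and for vector bundles in place of line bundles. In both directions one first meets Hilbert's fourteenth problem: by the work of Nagata~\cite{Nag} and Mukai~\cite{Muk}, the monoid $\widehat\Lambda^+(G/H)$ need not be finitely generated. The main general situations where finite generation is known, both for the monoid and for the underlying algebra of sections, are the following:
\begin{enumerate}[label=\textup{(C\arabic*)},ref=\textup{C\arabic*}]
\item \label{C1} $H$ is reductive (Hilbert's theorem together with that of Had\v ziev~\cite{Had});
\item \label{C2} $H_u = P_u$ (Hochschild and Mostow~\cite{HM}, Grosshans~\cite{Gr83});
\item \label{C3} $c(G/H) \le 1$ (Knop~\cite{Kn93}).
\end{enumerate}
Further results, mostly for subgroups normalized by a maximal torus, can be found in~\cite{Gr97,Pa10}.

Our first main result (Theorem~\ref{thm_main}) says that Knop's bound is needed only for the part of the complexity that comes from~$M$. Finite generation holds as soon as
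\[
c(G/H) - c(L/K) \le 1.
\]
This covers (\ref{C1})--(\ref{C3}), with (\ref{C1}) serving as an input to the proof, and it puts no restriction on~$L/K$. We obtain generators from those of an algebra of invariants of a reductive group, by adding at most two elements for each simple root outside~$L$. The theorem fails when the difference equals~$2$.

Now consider vector bundles. For connected~$H$, the sections of all irreducible homogeneous vector bundles on $G/H$ are governed by $\widehat\Lambda^+(G/B_H)$, where $B_H$ is a Borel subgroup of~$H$. We call this the \textit{branching monoid}. Even for spherical~$H$, the space $G/B_H$ usually lies outside the range of the first theorem. Our second main result (Theorem~\ref{thm_bundles}) applies when a general stabilizer for the action of $K$ on the flag variety of $L$ contains a torus with an open orbit in~$M$. It states that $\CC[G/H_u]$ is then finitely generated and has rational singularities. In particular, the branching monoid is finitely generated. The hypothesis holds, for instance, for every spherical $H$ such that $L/K$ is quasi-split. We expect the conclusion to hold for all spherical subgroups, but we have not proved this; see~\S\,\ref{sect_remarks}.

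The proof of the first theorem adapts to a relative setting the familiar treatment of valuations in complexity one, see \cite{Kn93}, \cite[\S\,16]{Tim}, and~\cite{HS}. The second proof uses the minimal model program~\cite{BCHM}. We construct an $H_u$-stable divisor on the flag variety of $G$ that has degree $\dim M$ along $M$ and degree at most one on the lines attached to the simple roots. By a result of Pasquier and Smirnov \cite{Pas,Sm}, which extends work of Hwang~\cite{Hw}, this divisor is log canonical. It then yields a log Fano variety whose Cox ring controls $\CC[G/H_u]$. Studying unipotent invariants through Cox rings is an idea of \cite{Muk,CT}, and our degree condition is modelled on Mathieu's canonical Frobenius splittings, see \cite[Ch.~4]{BK}.

Here is the plan of the paper. Notation is fixed in~\S\,\ref{sect_notation} and background is recalled in~\S\,\ref{sect_prelim}. The results are formulated in~\S\,\ref{sect_results} and, after some tools in~\S\,\ref{sect_tools}, proved in~\S\,\ref{sect_proofs}. The last three sections contain applications to spherical subgroups, examples, and an open question.

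\section{Notation and conventions} \label{sect_notation}

All groups and subgroups are algebraic, and Lie algebras are denoted by Gothic letters. For a group~$F$ we write $F^0$, $F'$, $F_u$, $\mathfrak X(F)$ for its identity component, derived subgroup, unipotent radical, and character group. We also use the following notation:

$G$ is a simply connected semisimple group;

$B, B^-$ are opposite Borel subgroups, $U, U^-$ are their unipotent radicals, and $T = B \cap B^-$;

$\Pi$ is the set of simple roots, $\varpi_\alpha$ are the fundamental weights, and $\rho = \sum_{\alpha \in \Pi} \varpi_\alpha$;

$\lambda_\alpha$ is the coefficient of $\varpi_\alpha$ in a weight~$\lambda$;

$V_G(\lambda)$ is the simple $G$-module with highest weight~$\lambda$;

$U_{-\alpha} = \lbrace u_{-\alpha}(s) \mid s \in \CC \rbrace$ is the root subgroup of~$-\alpha$;

$\mathcal B = B \backslash G$ is the flag variety.

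An \textit{$\alpha$-line} is a fiber of $\mathcal B \to P_\alpha \backslash G$, where $P_\alpha \supset B$ is the minimal parabolic subgroup attached to $\alpha \in \Pi$.

A function $f$ on $G$ has \textit{weight} $\lambda$ if $f(b^{-1}g) = \lambda(b)f(g)$ for all $b \in B$. Such functions are sections of a line bundle $\mathcal L_\lambda$ on $\mathcal B$, which has degree $\lambda_\alpha$ on $\alpha$-lines. If in addition $f(gh) = \chi(h)f(g)$ for all $h \in H$, then $f$ has \textit{biweight} $(\lambda,\chi)$. In expressions such as $\CC[G]^{U \times F}$, the first group acts on the left and the second on the right.

The ring $\CC[G]$ is factorial and its units are constant. Let $t_\alpha \in \CC[G]$ be the function of weight $\varpi_\alpha$ equal to $1$ on~$U^-$. It is prime, and $v_\alpha$ denotes the order of vanishing along $\lbrace t_\alpha = 0 \rbrace$. We put $t^\lambda = \prod_{\alpha \in \Pi} t_\alpha^{\lambda_\alpha}$.

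\section{Preliminaries} \label{sect_prelim}

\subsection{The extended weight monoid and its algebra}

For a subgroup $H \subset G$, let $H_0$ be the common kernel of its characters. Then $\CC[G]^{H_0}$ is the direct sum of the spaces of sections of all line bundles on $G/H$, see \cite[\S\,3.3]{Avd}. The algebra
\[
\mathcal R(H) = \CC[G]^{U \times H_0}
\]
is graded by biweights. Its component of biweight $(\lambda,\chi)$ is the space of $H$-semiinvariants of weight $\chi$ in $V_G(\lambda)^*$, so the biweights that occur form $\widehat\Lambda^+(G/H)$. If $H$ is connected, every prime factor in $\CC[G]$ of a function with a biweight again has a biweight.

We shall use the following classical facts; see \cite{Gr97}, \cite{Pop}, and \cite[Appendix~D]{Tim}.

\begin{theorem} \label{thm_classical}
Let $A$ be a commutative algebra with a rational action of a connected reductive group~$R$, and let $U_R \subset R$ be a maximal unipotent subgroup.
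\begin{enumerate}[label=\textup{(\alph*)},ref=\textup{\alph*}]
\item \label{cl_a} $A$ is finitely generated if and only if $A^{U_R}$ is. In this case, $A$ has rational singularities if and only if $A^{U_R}$ does.
\item \label{cl_b} $A^F \simeq (A \otimes \CC[R]^F)^R$ for every subgroup $F \subset R$.
\end{enumerate}
\end{theorem}

\subsection{The regular embedding of a subgroup} \label{subsec_regular}

Every subgroup $H \subset G$ admits a regular embedding in a parabolic subgroup~$P$, see \cite[\S\,3.5]{Avd}. After a conjugation we may assume that $P \supset B^-$, that $L$ is the Levi subgroup of $P$ containing~$T$, and that $H = K H_u$ with $K \subset L$ reductive. Let $\Pi_L$ be the set of simple roots of~$L$, and put
\[
J = \Pi \setminus \Pi_L, \quad B_L = B \cap L, \quad U_L = U \cap L, \quad \mathcal F = B_L \backslash L, \quad M = \mathfrak p_u/\mathfrak h_u.
\]
The group $K$ acts on $\mathcal F$ by $k \cdot x = xk^{-1}$. We fix a $K$-equivariant isomorphism of varieties $P_u/H_u \simeq M$, which exists by \cite[Lemma~1.4]{Mon}.

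The functions $t_\alpha$ with $\alpha \in J$ are right $P$-semiinvariant, and $BP$ is the open set where none of them vanishes. Restricting functions to $P = LP_u$, we get
\begin{equation} \label{eqn_loc}
\CC[G]^{U \times H_u}[t_\alpha^{-1} \mid \alpha \in J] = \CC[L]^{U_L} \otimes \CC[M].
\end{equation}
For an element $f$ of this algebra, $\deg f$ denotes its degree as a polynomial on~$M$. The elements of degree zero are exactly the right $P_u$-invariant ones.

The map $(B_Ll,u) \mapsto Blu$ identifies $\mathcal F \times P_u$ with the open subset $\mathcal B^\circ = B\backslash BP$ of~$\mathcal B$. Taking the quotient by $H_u$, we obtain a smooth surjective morphism
\begin{equation} \label{eqn_pi}
\pi \colon \mathcal B^\circ \to \mathcal F \times M.
\end{equation}

\subsection{The relative complexity} \label{subsec_rel}

Consider the fields
\[
\mathcal K = \CC(G)^{B \times H} = \CC(\mathcal F \times M)^K \quad \text{and} \quad \mathcal K_0 = \CC(G)^{B \times KP_u} = \CC(\mathcal F)^K.
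\]
By Rosenlicht's theorem, their transcendence degrees are $c(G/H)$ and $c(L/K)$. We call
\[
d = c(G/H) - c(L/K)
\]
the \textit{relative complexity}. It is the codimension of a general $K_x$-orbit in $M$ for general $x \in \mathcal F$.

Let $S$ be a stabilizer in general position for the action of $K$ on $\mathfrak l/\mathfrak k$. This group is reductive, and for general $x \in \mathcal F$ the group $K_x^0$ is conjugate in $K$ to a Borel subgroup of~$S^0$, see \cite[Corollary~8.2]{Kn90} and~\cite{Pa90}. Thus $d$ is the complexity of the $S$-module~$M$; compare \cite[Theorem~9.4]{Tim}.

\section{Statement of the main results} \label{sect_results}

We keep the notation of~\S\,\ref{sect_prelim}.

Suppose for the moment that $H$ is connected, so that $H_0 = K'H_u$. By~(\ref{eqn_loc}), inverting the $t_\alpha$ with $\alpha \in J$ in $\mathcal R(H)$ gives the algebra
\[
\mathcal Q = \bigl(\CC[L]^{U_L} \otimes \CC[M]\bigr)^{K'}.
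\]
It is finitely generated by Theorem~\ref{thm_classical}(\ref{cl_a}) and Hilbert's theorem. Choose nonzero elements $p_1,\ldots,p_r$ that generate $\mathcal Q$ together with the $t_\alpha^{\pm 1}$, $\alpha \in J$, such that each $p_i$ has a biweight and is homogeneous along~$M$. Multiplying by Laurent monomials in the~$t_\alpha$, we arrange that $v_\alpha(p_i) = 0$ for all $\alpha \in J$. (The required exponents are given by Lemma~\ref{lemma_order}.) Then $p_i \in \mathcal R(H)$.

\begin{theorem} \label{thm_main}
Let $H \subset P$ be any regularly embedded subgroup with $d \le 1$. Then the algebras $\mathcal R(H)$ and $\CC[G]^{H_0}$ and the monoid $\widehat\Lambda^+(G/H)$ are finitely generated. For connected~$H$ one has the following.
\begin{enumerate}[label=\textup{(\alph*)},ref=\textup{\alph*}]
\item \label{main_a} If $d = 0$ then $\mathcal R(H)$ is the polynomial ring in the $t_\alpha$, $\alpha \in J$, over $\CC[p_1,\ldots,p_r]$. Each nonzero biweight component of $\mathcal R(H)$ equals the corresponding component of~$\mathcal Q$.
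\item \label{main_b} If $d = 1$ then $\mathcal R(H)$ is generated by $p_1,\ldots,p_r$, the $t_\alpha$ with $\alpha \in J$, and at most $|J|$ further functions having biweights.
\end{enumerate}
\end{theorem}

\begin{corollary} \label{crl_Hilbert}
If $d \le 1$ then $A^H$ is finitely generated for every finitely generated commutative algebra $A$ with a rational action of~$G$.
\end{corollary}

Example~\ref{ex_Nagata} shows that the bound on $d$ cannot be improved.

We turn to vector bundles. Let $H$ be connected, let $B_K$ be a Borel subgroup of~$K$, and put $B_H = B_KH_u$. The simple $H$-modules are the modules $V_K(\mu)$ with trivial action of~$H_u$. The multiplicity of $V_G(\lambda)$ in the space of sections of the homogeneous vector bundle on $G/H$ with fiber $V_K(\mu)^*$ is
\[
m(\lambda,\mu) = \dim \Hom_H(V_K(\mu), V_G(\lambda)^*).
\]
This is the dimension of the component of biweight $(\lambda,\mu)$ in $\mathcal R(B_H)$. Consider the following condition:
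\begin{enumerate}[label=\textup{(T)},ref=\textup{T}]
\item \label{T} for general $x \in \mathcal F$, a maximal torus of $K_x$ has an open orbit in~$M$.
\end{enumerate}
By~\S\,\ref{subsec_rel}, it says that the weights of a maximal torus of $S$ in $M$, listed with multiplicities, are linearly independent.

\begin{theorem} \label{thm_bundles}
If $H$ is connected and satisfies~\textup{(\ref{T})}, then $\CC[G]^{H_u}$ is finitely generated and has rational singularities.
\end{theorem}

\begin{corollary} \label{crl_bundles}
Under the same assumptions, the following assertions hold.
\begin{enumerate}[label=\textup{(\alph*)},ref=\textup{\alph*}]
\item \label{bundles_a} The algebra $\mathcal R(B_H)$ and the branching monoid $\widehat\Lambda^+(G/B_H)$ are finitely generated. The generating function of the numbers $m(\lambda,\mu)$ is rational.
\item \label{bundles_b} For every finite-dimensional $G$-module~$V$, the algebra $\CC[V]^{H_u}$ is finitely generated and has rational singularities.
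\end{enumerate}
\end{corollary}

Theorem~\ref{thm_bundles} is deduced from the next criterion, in which a single vector of $V_G(\rho)^*$ forces finite generation. Condition~(\ref{T}) is not assumed in it.

\begin{theorem} \label{thm_criterion}
Suppose that $\CC[G]^{U \times H_u}$ contains a nonzero function of weight $\rho$ that is homogeneous of degree $\dim M$ along~$M$. Then $\CC[G]^{H_u}$ is finitely generated and has rational singularities.
\end{theorem}

\section{Tools} \label{sect_tools}

\subsection{Orders of vanishing along Schubert divisors}

For a nonzero regular function $f$ on $U^-$ and $\alpha \in \Pi$, let $\deg_\alpha f$ be the degree in $s$ of $f(u_{-\alpha}(s)u)$ for general $u \in U^-$. The following lemma is a form of the classical realization of simple $G$-modules inside $\CC[U^-]$.

\begin{lemma} \label{lemma_order}
If $f$ is a nonzero regular function of weight $\lambda$ on $BU^-$, then $v_\alpha(f) = \lambda_\alpha - \deg_\alpha f$.
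\end{lemma}

\begin{proof}
Both sides are additive in products and agree on every~$t_\beta$. So we may assume that $f \in \CC[G]$ and $v_\alpha(f) = 0$. The $\alpha$-line through $Bu$, $u \in U^-$, consists of the points $Bu_{-\alpha}(s)u$ and one more point, at which $t_\alpha$ vanishes. The set $\lbrace f = t_\alpha = 0 \rbrace$ has codimension at least two, so a general $\alpha$-line misses it. Hence all $\lambda_\alpha$ zeros of $f$ on such a line occur at finite values of~$s$.
\end{proof}

\subsection{Log canonical pairs}

We follow the terminology of~\cite{KM}, and write $a(E,Y,\Delta)$ for the log discrepancy of a prime divisor $E$ over~$Y$. If $\eta$ is a rational form of top degree with $\div \eta = -\Delta$, then
\begin{equation} \label{eqn_discr}
a(E,Y,\Delta) = 1 + \ord_E \eta.
\end{equation}
Log canonicity is preserved and detected by pullback along smooth surjective morphisms. It is also preserved on adding a general member of a base point free linear system, and on taking the product with the pair $(\mathbb A^1, 0)$.

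\begin{proposition} \label{prop_BCHM}
Let $Y$ be a smooth Fano variety and let $(Y,\Delta)$ be a log canonical pair with $\Delta$ effective and $K_Y + \Delta \sim 0$. Let $\mathcal E$ be a finite set of exceptional prime divisors over $Y$ of log discrepancy~$0$. Then there is a projective birational morphism $\widetilde Y \to Y$ whose exceptional divisors are exactly the elements of $\mathcal E$, such that $\widetilde Y$ is normal and $\QQ$-factorial and has a finitely generated Cox ring.
\end{proposition}

\begin{proof}
For small rational $\varepsilon > 0$, the pair $(Y,(1-\varepsilon)\Delta)$ is klt, the elements of $\mathcal E$ have log discrepancy less than~$1$, and $-(K_Y + (1-\varepsilon)\Delta)$ is ample. By \cite[Corollary~1.4.3]{BCHM} there is a $\QQ$-factorial model $\widetilde Y$ extracting exactly~$\mathcal E$. The crepant pullback $\widetilde\Delta$ of the boundary is effective and klt, and $-(K_{\widetilde Y} + \widetilde\Delta)$ is nef and big. By Kodaira's lemma, adding a small effective divisor to $\widetilde\Delta$ makes this class ample and keeps the pair klt. Now apply \cite[Corollary~1.3.2]{BCHM}.
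\end{proof}

\subsection{Divisors on the flag variety}

The next result is known \cite{Pas,Sm}; we recall the short argument.

\begin{proposition} \label{prop_lc}
If $D$ is the divisor of a nonzero section of $\mathcal L_\rho$, then $(\mathcal B, D)$ is log canonical.
\end{proposition}

\begin{proof}
The members of $|\mathcal L_\rho|$ that are not log canonical form a closed $G$-stable subset. If it is nonempty, Borel's fixed point theorem shows that it contains the only $B^-$-stable member $\partial = \div t^\rho$. But the pullback of $K_{\mathcal B} + \partial$ to a Bott--Samelson resolution of $\mathcal B$ is the canonical divisor plus a reduced normal crossing divisor, see \cite[Proposition~2.2.2]{BK}. So $(\mathcal B,\partial)$ is log canonical.
\end{proof}

\section{Proofs of the main results} \label{sect_proofs}

\subsection{Preparations}

In this subsection $H$ is connected. By factoriality, every element of $\mathcal K^\times$ is a ratio of two coprime functions of the same biweight. It lies in $\mathcal K_0$ if and only if both functions have degree zero.

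Call a prime $q \in \CC[G]$ \textit{horizontal} if it has a biweight and $\deg q > 0$. Let $\mathcal V$ be the set consisting of the valuation $-\deg$ and the valuations $\ord_q$ for all horizontal primes~$q$. Every member of $\mathcal V$ is trivial on~$\mathcal K_0$.

\begin{lemma} \label{lemma_trivial}
For every $\alpha \in J$, the valuation $v_\alpha$ is trivial on~$\mathcal K_0$.
\end{lemma}

\begin{proof}
The right $P_u$-invariant functions in $\CC[G]$ of a given dominant weight $\lambda$ form the simple $L$-module $[V_G(\lambda)^*]^{P_u}$. Since $t_\alpha$ is right $L$-semiinvariant, $v_\alpha$ defines a filtration of this module by submodules. Hence $v_\alpha$ takes the same value on all its nonzero elements.
\end{proof}

\begin{proposition} \label{prop_compare}
Suppose that $d \le 1$ and $\alpha \in J$. Then there are $w_\alpha \in \mathcal V$ and a rational number $h_\alpha \ge 0$ such that $v_\alpha = h_\alpha w_\alpha$ on~$\mathcal K^\times$. If $d = 0$ then one can take $h_\alpha = 0$.
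\end{proposition}

\begin{proof}
If $v_\alpha$ is trivial on $\mathcal K$, take $h_\alpha = 0$ and $w_\alpha = -\deg$. By Lemma~\ref{lemma_trivial} this always happens for $d = 0$, since $\mathcal K$ is then algebraic over~$\mathcal K_0$.

Otherwise $\mathcal K/\mathcal K_0$ is a function field in one variable, and $v_\alpha$ defines a place of it. By the Riemann--Roch theorem, there is $g \in \mathcal K$ with a pole at this place and no other poles. It suffices to find $w \in \mathcal V$ with $w(g) < 0$, because the restriction of $w$ to $\mathcal K$ must then define the same place. Write $g = f_1/f_2$ with $f_1,f_2$ coprime. If $f_2$ has a horizontal prime factor~$q$, take $w = \ord_q$. If not, then $\deg f_2 = 0$. Since $g \notin \mathcal K_0$, we get $\deg f_1 > 0$ and take $w = -\deg$.
\end{proof}

\subsection{Line bundles}

\begin{proof}[Proof of Theorem~\textup{\ref{thm_main}}]
First let $H$ be connected. Choose $w_\alpha,h_\alpha$ as in Proposition~\ref{prop_compare}. Let $q_1,\ldots,q_k$ be the horizontal primes whose valuations occur among the~$w_\alpha$. Then $k \le |J|$, and we may take $k = 0$ if $d = 0$.

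We claim that every nonzero $f \in \mathcal R(H)$ with a biweight is a polynomial in the $t_\alpha$ ($\alpha \in J$), $p_i$, and~$q_j$. We may assume that no $q_j$ divides~$f$. Inside $\mathcal Q$, write $f$ as a linear combination of monomials
\[
g = \prod_{\alpha \in J} t_\alpha^{a_\alpha} \prod_{i=1}^r p_i^{b_i}, \qquad a_\alpha \in \ZZ, \quad b_i \ge 0.
\]
The generators are homogeneous for both the biweight and the degree. We may therefore assume that each $g$ has the biweight of $f$ and satisfies $\deg g \le \deg f$. We also have $\ord_{q_j} g \ge 0 = \ord_{q_j} f$ for all~$j$. Thus $w_\alpha(g/f) \ge 0$ for every $\alpha \in J$. As $g/f \in \mathcal K$, we obtain
\[
a_\alpha = v_\alpha(g) = v_\alpha(f) + h_\alpha w_\alpha(g/f) \ge 0.
\]
This proves the claim, and with it~(\ref{main_b}).

If $d = 0$, the values of the $v_\alpha$ on a function with a biweight depend only on that biweight. So they define a $\ZZ^J$-grading of $\mathcal Q$ in which the $p_i$ have degree zero and the degrees of the $t_\alpha$ form the standard basis. The algebra $\mathcal R(H)$ is the nonnegative part of this grading, which gives~(\ref{main_a}).

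For arbitrary~$H$, the subgroup $H^0$ has the same relative complexity. The group $H_0/(H^0)_0$ is reductive, since its identity component is a torus. It acts on $\mathcal R(H^0)$ with algebra of invariants $\mathcal R(H)$. So $\mathcal R(H)$ is finitely generated. The same follows for its monoid of biweights and, by Theorem~\ref{thm_classical}(\ref{cl_a}), for $\CC[G]^{H_0}$.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{crl_Hilbert}}]
Since $H/H_0$ is diagonalizable, $\CC[G]^H$ is finitely generated. Now use Theorem~\ref{thm_classical}(\ref{cl_b}) and Hilbert's theorem.
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\textup{\ref{thm_criterion}}]
Put $\mathcal A = \CC[G]^{U \times H_u}$ and $m = \dim M$, and let $f \in \mathcal A$ be the given function. By Theorem~\ref{thm_classical}(\ref{cl_a}), it is enough to prove both assertions for~$\mathcal A$.

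\textit{Step}~1. Consider the smooth Fano variety $Y = \mathcal F \times \PP(M \oplus \CC)$ and its divisor at infinity $E_\infty = Y \setminus (\mathcal F \times M)$, which is empty if $m = 0$. By~(\ref{eqn_loc}), $f$ defines a section of $\mathcal L_\rho|_{\mathcal F} \boxtimes \mathcal O(m)$. Let $D$ be its divisor on~$Y$. Proposition~\ref{prop_lc} and the smoothness of~(\ref{eqn_pi}) show that $(Y,D)$ is log canonical on $\mathcal F \times M$.

The open set $Y \setminus (\mathcal F \times \lbrace 0 \rbrace)$ is a line bundle over $\mathcal F \times \PP(M)$ with zero section~$E_\infty$. Since $f$ is homogeneous, on this set $D$ is the pullback of a divisor on the base. That divisor is log canonical by the previous paragraph. Hence $(Y, D + E_\infty)$ is log canonical.

Let $g$ be a general section of $\mathcal L_\rho|_{\mathcal F}$, pulled back to~$Y$, and put $\Delta = D + E_\infty + \div g$. Then $(Y,\Delta)$ is log canonical and $K_Y + \Delta \sim 0$. Choose a rational top form $\eta$ on $Y$ with $\div \eta = -\Delta$.

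\textit{Step}~2. The variety $Y$ contains the affine space $Y^\circ = U^-/H_u \simeq (U^- \cap L) \times M$ as an open subset. Lemma~\ref{lemma_order} gives
\begin{equation} \label{eqn_Rees}
\mathcal A = \bigoplus_{\lambda \text{ dominant}} \lbrace \varphi \in \CC[Y^\circ] \mid \deg_\alpha \varphi \le \lambda_\alpha \ \text{for all} \ \alpha \in \Pi \rbrace \, t^\lambda.
\end{equation}
Let $\Pi^*$ be the set of $\alpha \in \Pi$ such that $U_{-\alpha}$ acts nontrivially on~$Y^\circ$. For $\alpha \in \Pi^*$, there is a $U_{-\alpha}$-stable open subset of $Y^\circ$ of the form $\mathbb A^1 \times Z$, on which $U_{-\alpha}$ translates the coordinate $s$ of~$\mathbb A^1$. Then $-\deg_\alpha$ is the order of vanishing along the prime divisor $E_\alpha = \lbrace \infty \rbrace \times Z$ over~$Y$. For $\alpha \in \Pi_L$ this is a divisor on $Y$ itself, namely the preimage of the Schubert divisor $\lbrace t_\alpha = 0 \rbrace \subset \mathcal F$.

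Let $\alpha \in J \cap \Pi^*$. On $Y^\circ$ we have $\eta = \omega/(fg)$ with $\omega$ regular and nowhere zero. Such a form is unique up to a scalar, so it is $U_{-\alpha}$-invariant. Thus $\omega = ds \wedge \omega_Z$ for a form $\omega_Z$ on~$Z$, and $\omega$ has a double pole along~$E_\alpha$. We have $\deg_\alpha f \le 1$ by~(\ref{eqn_Rees}), and $\deg_\alpha g = 0$ because $U_{-\alpha} \subset P_u$. By~(\ref{eqn_discr}),
\[
a(E_\alpha,Y,\Delta) = \deg_\alpha f - 1 \le 0.
\]
Since the pair is log canonical, $a(E_\alpha,Y,\Delta) = 0$ and $\deg_\alpha f = 1$.

\textit{Step}~3. Apply Proposition~\ref{prop_BCHM} to those $E_\alpha$ that are exceptional over~$Y$. Their centers do not meet $Y^\circ$, because each $-\deg_\alpha$ takes negative values on $\CC[Y^\circ]$. The prime divisors of $\widetilde Y$ not meeting the preimage of $Y^\circ$ form the finite set $\mathcal E$ consisting of the $E_\alpha$, $\alpha \in \Pi^*$, and of $E_\infty$ if $m>0$. Some of these divisors may coincide, and each is counted once. As $Y^\circ$ is an affine space, $\mathcal E$ is a basis of the class group of~$\widetilde Y$. So the algebra
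\[
\mathcal C = \bigoplus_{n \in \ZZ^{\mathcal E}} \lbrace \varphi \in \CC[Y^\circ] \mid \ord_E \varphi \ge -n_E \ \text{for all} \ E \in \mathcal E \rbrace
\]
is the Cox ring of $\widetilde Y$ and is finitely generated. In the polynomial ring $\mathcal C[t_\alpha \mid \alpha \in \Pi]$, take the sum of the components whose multidegree $(n,\lambda)$ satisfies $n_{E_\alpha} \le \lambda_\alpha$ for all $\alpha \in \Pi^*$. This subalgebra is finitely generated by Gordan's lemma. By~(\ref{eqn_Rees}), forgetting $n$ maps it onto~$\mathcal A$. Thus $\mathcal A$ is finitely generated.

\textit{Step}~4. The variety $X = \Spec \mathcal A$ is factorial, since $\mathcal A$ is the algebra of invariants of a unipotent group in $\CC[G]$. It contains $Y^\circ \times T$ as an open subset. Consider the rational top form
\[
\theta = \eta \wedge \bigwedge_{\alpha \in \Pi} \frac{dt_\alpha}{t_\alpha}
\]
and put $\Theta = -\div_X \theta$. The product of $(Y,\Delta)$ with copies of $(\PP^1, 0 + \infty)$ is log canonical, so $\theta$ has at most a simple pole along every divisor over~$X$.

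We claim that $\Theta \ge \div \prod_{\alpha \in J} t_\alpha$. By~(\ref{eqn_loc}), the complement of the latter divisor is $X^\circ = \Spec \CC[L]^{U_L} \times M$. Up to a subset of codimension at least two, $X^\circ$ is the $T$-torsor $(U_L \backslash L) \times M$ over $\mathcal F \times M$. There $\Theta$ is the pullback of $\Delta$, hence is effective. Now let $\alpha \in J$. If $\alpha \notin \Pi^*$, then $v_\alpha$ is the order along $Y^\circ \times \lbrace t_\alpha = 0 \rbrace$, where $\theta$ has a simple pole. If $\alpha \in \Pi^*$, write $f = as + b$ on $\mathbb A^1 \times Z$, with $a, b \in \CC(Z)$ and $a \ne 0$. Replace the coordinate $s$ by $s' = st_\alpha$. By Lemma~\ref{lemma_order}, $v_\alpha$ becomes the order along $t_\alpha = 0$ in the new coordinates, and
\[
\theta = \frac{ds' \wedge \omega_Z}{(as' + bt_\alpha)g} \wedge \bigwedge_{\beta \in \Pi} \frac{dt_\beta}{t_\beta}
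\]
again has a simple pole. The claim follows.

If a prime divisor $E$ over $X$ has its center in $X \setminus X^\circ$, we conclude that
\[
a(E,X,0) = a(E,X,\Theta) + \ord_E \Theta \ge 1.
\]
The variety $X^\circ$ has rational singularities by Theorem~\ref{thm_classical}(\ref{cl_a}). Its canonical divisor is Cartier, so its singularities are canonical \cite[Corollary~5.24]{KM}. Hence $X$ has canonical singularities, and these are rational \cite[Theorem~5.22]{KM}.
\end{proof}

\subsection{Vector bundles}

In this subsection $H$ is connected and satisfies~(\ref{T}). We put $m = \dim M$ and construct the function required by Theorem~\ref{thm_criterion}. If $m = 0$ we take $t^\rho$, so assume $m > 0$.

Let $\mathcal F^\circ \subset \mathcal F$ be a dense open subset on which the condition in~(\ref{T}) holds. For $x \in \mathcal F^\circ$, choose a maximal torus $T_x \subset K_x$ and a basis $y_1,\ldots,y_m$ of $M^*$ consisting of $T_x$-eigenvectors. Then $T_x$ maps onto the full diagonal torus. In particular, every $\mathfrak k_x$-submodule of $M^*$ is spanned by some of the~$y_i$.

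Let $W_i$ be the $\mathfrak k_x$-submodule generated by~$y_i$. The $W_i$ are exactly the submodules that have a unique maximal proper submodule. So the set $\mathcal W(x) = \lbrace W_1,\ldots,W_m \rbrace$ depends only on~$x$, and it does so $K$-equivariantly. Since $\mathfrak k_x$ is solvable, the simple quotient of $W_i$ is a line, and it has the weight of~$y_i$. Hence $\mathcal W(x)$ has exactly $m$ elements.

The pairs $(x,W)$ with $W \in \mathcal W(x)$ form a constructible set. After shrinking $\mathcal F^\circ$, it becomes a finite \'etale cover of $\mathcal F^\circ$ of degree~$m$. For $k = 1,\ldots,m$, fix a general subspace $A_k \subset M^*$ of codimension $k-1$. Shrinking $\mathcal F^\circ$ again, we may assume that for each $x \in \mathcal F^\circ$ the intersections
\[
W \cap A_{\dim W} = \CC \xi_W, \qquad W \in \mathcal W(x),
\]
are $m$ distinct lines. Indeed, this is an open condition. It holds at any given $x$ for general~$A_k$, since then $\xi_W$ lies outside the maximal proper submodule of $W$ and so generates~$W$.

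The hyperplanes $\lbrace \xi_W = 0 \rbrace$ sweep out a reduced divisor $D^\circ \subset \mathcal F^\circ \times M$. Let $D \subset \mathcal B$ be the closure of $\pi^{-1}(D^\circ)$.

\begin{proposition} \label{prop_degree}
For every $\alpha \in \Pi$, the divisor $D$ has degree at most $1$ on $\alpha$-lines.
\end{proposition}

\begin{proof}
The set $D \setminus \pi^{-1}(D^\circ)$ has codimension at least two in~$\mathcal B$. So a general $\alpha$-line meets $D$ only in $\pi^{-1}(D^\circ)$, and it does so transversally by generic smoothness. It suffices to show that there is at most one intersection point.

\textit{Case}~1: $\alpha \in J$. Take the $\alpha$-line through a general point $Blu$, where $l \in L$ and $u \in P_u$, and put $x = B_Ll$. The part of this line inside $\mathcal B^\circ$ consists of the points $Bu_{-\alpha}(s)lu$. Under $\pi$ it parametrizes a general orbit of the group $l^{-1}U_{-\alpha}l \subset P_u$ in $\lbrace x \rbrace \times M$. This group is normalized by~$K_x$, because $B_L$ normalizes $U_{-\alpha}$. So the corresponding locally nilpotent derivation $e$ of $\CC[y_1,\ldots,y_m]$ is $K_x$-semiinvariant.

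A derivation that is semiinvariant for the diagonal torus has the form $y^a\sum_j c_j y_j\,\partial/\partial y_j$ with $a \in \ZZ^m$. If it is nonzero and locally nilpotent, then some $a_i$ equals~$-1$. Hence $e = \mu\,\partial/\partial y_i$ for some~$i$, where $\mu$ is a scalar multiple, possibly zero, of a monomial in the other variables. The subspace $M^* \cap \ker e$ is $K_x$-stable and contains $y_k$ for all $k \ne i$. Therefore it contains $W_k$ for all $k \ne i$. Along our orbit, the forms $\xi_{W_k}$ with $k \ne i$ are thus nonzero constants, while $\xi_{W_i}$ is a nonzero polynomial in $s$ of degree at most~$1$. This gives at most one intersection point.

\textit{Case}~2: $\alpha \in \Pi_L$. Now $\pi$ maps a general $\alpha$-line isomorphically onto $\ell \times \lbrace v \rbrace$, where $\ell \subset \mathcal F$ is a general $\alpha$-line and $v \in M$ is general.

Suppose first that $T_x$ acts trivially on $\ell$ for some $x \in \ell \cap \mathcal F^\circ$. Then for every $x' \in \ell \cap \mathcal F^\circ$ the elements of $\mathcal W(x')$ are $T_x$-stable. So only finitely many hyperplanes occur over~$\ell$, and a general $v$ lies on none of them.

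Suppose now that $T_x$ acts nontrivially on $\ell$ for all $x \in \ell \cap \mathcal F^\circ$. Then the stabilizer $K_\ell$ of $\ell$ has an open orbit in~$\ell$. Choose $x \in \mathcal F^\circ$ in this orbit. The quotient $\mathfrak k_\ell/\mathfrak k_x$ is the tangent line to $\ell$ at~$x$, on which $T_x$ has a nonzero weight. Hence $\mathfrak k_\ell = \mathfrak k_x \oplus \CC e$, where $e$ is a $T_x$-eigenvector of nonzero weight. In particular, $e$ is nilpotent, and $s \mapsto \exp(se) \cdot x$ identifies $\mathbb A^1$ with the complement of a point in~$\ell$. For general $v$, that point contributes no intersection.

The element $e$ acts on $M^*$ by a multiple of an off-diagonal matrix unit. Thus $ey_i = cy_j$ for some $i \ne j$ and $c \in \CC$, and $ey_k = 0$ for $k \ne i$. For $k \ne i$, the Poincar\'e--Birkhoff--Witt theorem gives
\[
\mathrm U(\mathfrak k_\ell)\,y_k = \mathrm U(\mathfrak k_x)\,\CC[e]\,y_k = W_k.
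\]
So $W_k$ does not move with~$s$, and its hyperplane misses~$v$. The remaining subspace $\exp(se)W_i$ is spanned by $y_i + scy_j$ and by the other basis vectors lying in~$W_i$. Its hyperplane contains $v$ exactly when
\[
\exp(se)W_i \cap A_{\dim W_i} \cap v^\perp \ne 0.
\]
This is the vanishing of a determinant that has degree at most $1$ in $s$ and is nonzero at $s = 0$. Again there is at most one intersection point.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm_bundles}}]
Let $f_0 \in \CC[G]$ be an equation of $D$, and let $\lambda$ be its weight. Since $D$ is $H_u$-stable, $f_0 \in \CC[G]^{U \times H_u}$. Over each $x \in \mathcal F^\circ$ it restricts to a multiple of $\prod_{W \in \mathcal W(x)} \xi_W$, so it is homogeneous of degree $m$ along~$M$. By Proposition~\ref{prop_degree}, the weight $\rho - \lambda$ is dominant. Each $t_\alpha$ is right $U^-$-invariant and so has degree zero. Therefore $f_0t^{\rho - \lambda}$ satisfies the hypothesis of Theorem~\ref{thm_criterion}.
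\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{crl_bundles}}]
For~(\ref{bundles_a}), apply Theorem~\ref{thm_classical}(\ref{cl_a}) to the action of $G \times K$ on $\CC[G]^{H_u}$. The generating function in question is the multigraded Hilbert series of $\mathcal R(B_H)$. Part~(\ref{bundles_b}) follows from Theorem~\ref{thm_classical}(\ref{cl_b}) and the theorems of Hilbert and Boutot~\cite{Bou}.
\end{proof}

\section{The spherical case} \label{sect_spherical}

Let $H$ be connected and spherical. Then $d = 0$, so $M$ is a spherical $S$-module. We say that $L/K$ is \textit{quasi-split} if $S^0$ is a torus.

\begin{theorem} \label{thm_spherical}
Suppose that $(S^0)'$ acts trivially on~$M$, which is automatic if $L/K$ is quasi-split. Then $\CC[G/H_u]$ is finitely generated with rational singularities, and the branching monoid of $H$ is finitely generated. The same conclusions hold for every parabolic subgroup of~$H$.
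\end{theorem}

\begin{proof}
A Borel subgroup of $S^0$ has an open orbit in $M$ and acts through a torus. So (\ref{T}) holds, and Theorem~\ref{thm_bundles} and Corollary~\ref{crl_bundles} apply.

A parabolic subgroup of $H$ has the form $QH_u$ with $Q$ parabolic in~$K$. It shares a Borel subgroup with~$H$, so it has the same branching monoid. Its unipotent radical is $Q_uH_u$. The algebra $\CC[G]^{Q_uH_u}$ carries an action of $G \times Q/Q_u$, and the invariants of a maximal unipotent subgroup form $\mathcal R(B_H)$. It remains to apply Theorem~\ref{thm_classical}(\ref{cl_a}) to this algebra and to $\CC[G]^{H_u}$.
\end{proof}

\begin{remark}
Under the hypothesis of Theorem~\ref{thm_spherical}, each $W_i$ is a line. The divisor $D$ is then $H$-stable and corresponds to the sum of the colors of type~(3) in~\cite{Avd}. In this case, Proposition~\ref{prop_degree} agrees with the fact, proved in \cite[\S\S\,4,\,6]{Avd}, that the relevant coefficients of the weights of these colors are $0$ or~$1$. In general $D$ is not $H$-stable, because it depends on the subspaces~$A_k$.
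\end{remark}

\section{Examples} \label{sect_examples}

\begin{example} \label{ex_codim2}
Let $P \supset B^-$ be any parabolic subgroup, and let $N \subset P_u$ be any subgroup of codimension $2$ containing $(P_u)'$. Let $K$ be the one-dimensional central torus of $L$ on which all the roots in $J$ coincide. It acts on $P_u/(P_u)'$ by scalars, so $H = KN$ is a subgroup. Here $d = 1$, whereas $c(G/H) = \dim \mathcal F + 1$ can be arbitrarily large. By Theorem~\ref{thm_main}, the algebra $\CC[G]^N$ is finitely generated.

To see the generators, let $x_1,x_2$ be linear coordinates on $P_u/N$, so that $\mathcal Q = \CC[L]^{U_L}[x_1,x_2]$. For $\alpha \in J$, the group $U_{-\alpha}$ translates $(x_1,x_2)$ by multiples of a vector $(a_1,a_2)$ with $a_1,a_2 \in \CC[L]^{U_L}$. If this vector is nonzero, let $q_\alpha$ be the horizontal prime factor of $a_2x_1 - a_1x_2$. For $f$ with a biweight one has $\deg_\alpha f = \deg f - \ord_{q_\alpha} f$, and $\deg f$ is determined by the biweight. So the $q_\alpha$ serve as the further generators in Theorem~\ref{thm_main}(\ref{main_b}).
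\end{example}

\begin{example} \label{ex_Nagata}
The same construction in codimension $3$ gives Mukai's form~\cite{Muk} of Nagata's counterexample. Take $G = (\SL_2)^9$ and $P = B^-$, and let $N \subset P_u = \CC^9$ be a very general subspace of codimension~$3$. Then $d = 2$. The root subgroups give nine very general points $z_\alpha \in \PP(M) = \PP^2$. For a form $\varphi$ on $M$, the number $\deg \varphi - \deg_\alpha \varphi$ is the multiplicity of $\varphi$ at~$z_\alpha$. By Lemma~\ref{lemma_order}, $\widehat\Lambda^+(G/H)$ is isomorphic to the monoid of effective divisor classes on the blowup of $\PP^2$ at these points. This surface has infinitely many $(-1)$-curves, so the monoid is not finitely generated.
\end{example}

\begin{example}
Let $G = \SL_{n+1} \times \Spin_{2n+1}$ and $V = \CC^n$, with $n \ge 2$. Choose $P$ so that $L$ is isogenous to $\GL(V) \times \GL(V)$ and $\mathfrak p_u = V \oplus (V \oplus \Lambda^2V)$. Let $K$ be the connected subgroup of $L$ covering the diagonal $\GL(V)$, and let $\mathfrak h_u$ be the sum of $\Lambda^2V$ and the diagonal copy of~$V$. Then $\mathcal F$ is the variety of pairs of flags in~$V$. The group $K$ has an open orbit in it, with stabilizer a maximal torus, and $M \simeq V$. So $H$ is spherical and Theorem~\ref{thm_spherical} applies. Since $\dim H = \dim U$, we have $c(G/B_H) = n(n-1)/2$. Thus Knop's theorem does not apply to $G/B_H$ for $n \ge 3$.
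\end{example}

\begin{example}
Let $G = \Spin_{2n+1}$ with $n = p + q$ and $p \ge q \ge 1$, and let $\mathfrak p_u = \CC^n \oplus \Lambda^2\CC^n$. Let $K$ be the connected subgroup of $L$ covering $\GL_p \times \GL_q$, and put $\mathfrak h_u = \CC^q \oplus \Lambda^2\CC^n$. The image of $S^0$ in $\GL(M) = \GL_p$ is $(\CC^\times)^q \times \GL_{p-q}$. So (\ref{T}) holds, although $(S^0)'$ acts nontrivially on $M$ for $p \ge q+2$.
\end{example}

\section{Concluding remarks} \label{sect_remarks}

Theorem~\ref{thm_main} gives the exact range of relative complexities in which finite generation always holds for line bundles. For vector bundles our result is less complete, and we leave the following open.

\begin{question*}
Is $\CC[G/H_u]$ finitely generated for every spherical subgroup $H \subset G$?
\end{question*}

Theorem~\ref{thm_criterion} does not apply to every regular embedding of a spherical subgroup. Take $G = \Sp_{2n+2}$ with $n \ge 2$, let $P_u$ be the Heisenberg group, let $H_u$ be its center, and put $K = L$. Then $H$ is spherical and $\dim M = 2n$. Consider the weights of the coroot of the highest root in $V_G(\rho)^*$. A function of degree $k$ along $M$ has weight $k - n - 1$, while every $H_u$-invariant vector has nonpositive weight. So $k \le n+1 < \dim M$. Nevertheless $\CC[G/H_u]$ is finitely generated, because $H_u$ is a maximal unipotent subgroup of a copy of~$\SL_2$. An answer to the question will therefore have to combine the argument of~\S\,\ref{sect_proofs} with the passage to reductive subgroups, or use other log canonical divisors.

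\end{document}
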